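# Optimal uniform bounds for the zeros of the classical orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the WKB phase at the $k$-th zero of a Jacobi, Laguerre or Hermite polynomial increases with the degree. Its limit is given by a Bessel or Airy zero. This yields two-sided bounds for the zeros that are uniform in all parameters. For nonnegative parameters, the phase at every zero is within $0.0487$ of $(k-\frac14)\pi$, and we find the optimal constants. For all parameters greater than $-1$ and degree $n\ge19$, the phase at each extreme zero is determined to within $3n^{-4/3}$. As a consequence we find the exact second term in Krasikov's bounds for the extreme zeros, which settles his conjecture on that term.

## 1. Known results

Let $f$ belong to the Laguerre–Pólya class and satisfy $f''-2af'+bf=0$. Put $\Delta=b-a^2$. The main theorem of Krasikov [K1] says that if $f'/f=a$ at $x_0$, then every zero of $f$ is at distance at least $\Delta(x_0)^{-1/2}$ from $x_0$. A companion theorem bounds gaps between zeros from below by $\sqrt{8/\max\Delta}$.

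The purpose of these theorems is to bound the extreme zeros of the classical polynomials uniformly in the parameters. Let $d$ be the distance from an extreme zero to the adjacent zero $y$ of $\Delta$, and put
$$\omega=|4\Delta'(y)|^{-1/3}.$$
For Laguerre and Jacobi polynomials, [K1] proves
$$d>3\omega, \tag{1}$$
with a lower-order correction at one of the two ends. The sequel [K2] gives upper bounds of about $4.5\,\omega$ (Laguerre) and $9\omega$ (Jacobi), under some restrictions. These uniform enclosures therefore have width comparable to $d$ itself.

Let $-\xi_k$ be the $k$-th zero of the Airy function $\mathrm{Ai}$. Following a suggestion in [K1], it is conjectured in [K2] that as $n\to\infty$ the correct constant in (1) is $2^{2/3}\xi_1=3.7115\ldots$, uniformly in all parameters.

The other relevant results are of three kinds.

- Dimitrov–Nikolov [DN], Driver–Jordaan [DJ] and Nikolov [Ni] give algebraic bounds. These do not determine the second term.
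- Sturm comparison gives bounds by Airy and Bessel zeros that are sharp for fixed parameters; see Szegő [S, §6.32] and Gatteschi [G]. Recently Castillo and Rafaeli [CR] studied the Jacobi zeros $\cos\theta_{n,k}$. They showed that $(2n+\alpha+\beta+1)\theta_{n,k}$ is monotone in $n$, in the same direction for all $k$, exactly when $(\beta^2-\frac14)(\alpha^2+3\beta^2-1)\ge0$. They deduced bounds by Bessel zeros.
- Liouville–Green asymptotics cover various regimes of growing parameters; see [BD], [J], [GST].

The constants in Krasikov's two general inequalities cannot be raised, since the Hermite polynomials $H_1$ and $H_2$ give equality. We therefore change the form of the estimate. For the classical equations we replace the pointwise discriminant by an integrated, corrected one, and this gives optimal bounds.

## 2. New results

Put $N=n+\frac12(\alpha+\beta+1)$ and
$$R(x)=N^2(1-x^2)-\tfrac12\alpha^2(1+x)-\tfrac12\beta^2(1-x).$$
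For $P_n^{(\alpha,\beta)}$, $L_n^{(\gamma)}$ and $H_n$ respectively, let
$$Q=\frac{R(x)}{(1-x^2)^2},\qquad Q=\frac{2(2n+\gamma+1)x-x^2-\gamma^2}{4x^2},\qquad Q=2n+1-x^2 .$$
These are the usual WKB potentials with Langer's correction.

Choose one end of the interval of orthogonality and call it *near*. Number the zeros $x_1,\dots,x_n$ starting from that end. Let $\alpha$ and $\beta$ be the exponents of the weight at the near and far ends, where an infinite end has exponent $\infty$. Thus:

- for $P_n^{(\alpha,\beta)}$ we take the near end to be $1$;
- $L_n^{(\gamma)}$ has type $(\alpha,\beta)=(\gamma,\infty)$ or $(\infty,\gamma)$;
- $H_n$ has type $(\infty,\infty)$.

Throughout, $\alpha,\beta\in(-1,\infty]$ and
$$M:=n+\tfrac12+\min(\alpha,0)+\min(\beta,0)>0 .$$
The last condition is automatic if $n\ge2$ or $\alpha,\beta\ge0$.

The numerator of $Q$ has two real roots, the *turning points*. The *phase* $\Phi(x)=\Phi_n(x)$ is the integral of $\sqrt{|Q|}$ from the near turning point to $x$, signed so that it increases towards the far end. It is an elementary, strictly monotone function (see (5)), so bounds for $\Phi(x_k)$ are bounds for $x_k$.

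All zeros lie strictly between the turning points, except possibly $x_1$ if $\alpha<0$ and $x_n$ if $\beta<0$. Call a zero *admissible* if it lies strictly before the far turning point.

Let $j_{\alpha,k}$ be the $k$-th positive zero of $J_\alpha$, and define
$$G_\alpha(z)=\int_{|\alpha|}^z\sqrt{|s^2-\alpha^2|}\,\frac{ds}s,\qquad \Lambda_k(\alpha)=G_\alpha(j_{\alpha,k}),\qquad \Lambda_k(\infty)=\tfrac23\xi_k^{3/2}.$$
Finally put $\varepsilon_k=j_{0,k}-(k-\frac14)\pi$. McMahon's expansion is enveloping [Ne], so
$$0<\varepsilon_k<\frac1{8\pi(k-1/4)}\le\frac1{6\pi k}. \tag{2}$$
In particular $\varepsilon_k\le\varepsilon_1=0.0486\ldots$.

**Theorem 1 (monotonicity).** Fix $\alpha,\beta\in(-1,\infty]$. If the $k$-th zero $x_{n,k}$ in degree $n$ is admissible, then
$$\Phi_n(x_{n,k})\le\Phi_{n+1}(x_{n+1,k})\le\Phi_{n+2}(x_{n+2,k})\le\cdots\longrightarrow\Lambda_k(\alpha).$$
For Jacobi polynomials the inequalities are strict.

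**Theorem 2 (uniform enclosures).** Let $\alpha,\beta\in(-1,\infty]$.

(a) Every zero strictly between the turning points satisfies
$$\pi M-\Lambda_{n+1-k}(\beta)\le\Phi(x_k)\le\Lambda_k(\alpha).$$

(b) If $\alpha,\beta\ge0$, then for all $1\le k\le n$,
$$-\varepsilon_{n+1-k}\le\Phi(x_k)-(k-\tfrac14)\pi\le\varepsilon_k .$$
None of the constants $\varepsilon_j$ can be decreased, on either side. Moreover, for $k<n$,
$$3.04<\pi-\varepsilon_k-\varepsilon_{n-k}\le\Phi(x_{k+1})-\Phi(x_k)\le\pi .$$

(c) If $n\ge19k$, or if $\alpha,\beta\ge0$ and $k\le(n+1)/2$, then
$$0\le\Lambda_k(\alpha)-\Phi(x_k)\le 3\,k^{1/3}n^{-4/3}.$$

**Theorem 3 (the exact constant in (1)).** At the near end,
$$d=C(\alpha)\,\omega\,(1+o(1))\qquad(n\to\infty),$$
uniformly in $\alpha,\beta\in(-1,\infty]$, where
$$C(\alpha)=\frac{j_{\alpha,1}^2-(\alpha+1)^2}{(\alpha+1)^{4/3}},\qquad C(\infty)=\lim_{\alpha\to\infty}C(\alpha)=2^{2/3}\xi_1 .$$

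Krasikov's conjectured constant is therefore correct whenever the exponent at that end is infinite or tends to infinity, at any rate. Otherwise it must be replaced by $C(\alpha)$; for example $C(0)=4.783\ldots$. Since $C(\alpha)\sim4(\alpha+1)^{-1/3}$ as $\alpha\to-1$, the bound $d<9\omega$ stated in the arXiv version of [K2] must exclude parameters close to $-1$.

The bounds are effective in low degree. The least zero of $L_2^{(7)}$ is $6$. Inequality (1) gives $x_1>5.47$, while Theorem 2(a) gives $5.95<x_1<6.02$. The generalized Hermite polynomials of [K1] are also covered, since the squares of their positive zeros are Laguerre zeros. The constant $3$ in (c) is not optimized.

The proofs use two classical identities: the formula for the derivative of a zero with respect to a parameter, and the hypervirial identity. The new ingredient is the positivity in Lemma 3.

We treat Jacobi polynomials first. The other families are obtained as limits at the end of §6.

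## 3. Preliminaries

Let $\alpha,\beta>-1$ be finite. We regard $N$ as a real variable, with $M=N-\frac12(|\alpha|+|\beta|)>0$. Put
$$g=\frac{|\alpha|+|\beta|}{2N},\qquad h=\frac{|\beta|-|\alpha|}{2N},\qquad r=\sqrt{(1-g^2)(1-h^2)},$$
so that $|h|\le g<1$. Introduce the variable $c$ and the quadratic $\tau$ by
$$x=gh+rc,\qquad \tau(c)=\frac{1-x^2}{Nr^2}.$$
Then
$$R=N^2r^2(1-c^2),\qquad \tau''=-\frac2N,\qquad \Phi=\int_c^1\frac{\sqrt{|1-s^2|}}{\tau(s)}\,ds. \tag{3}$$
The turning points $x_\pm=gh\pm r$ lie in $[-1,1]$ by the Cauchy–Schwarz inequality. Hence $\tau(\pm1)\ge0$. Also
$$N^2(1-x_+)(1-x_-)=\alpha^2,\qquad N^2(1+x_+)(1+x_-)=\beta^2. \tag{4}$$

For $x_-<x<x_+$ we have
$$\frac{\sqrt R}{1-x^2}=\frac1{\sqrt R}\Big(N^2-\frac{\alpha^2}{2(1-x)}-\frac{\beta^2}{2(1+x)}\Big).$$
With $T=\sqrt{(x_+-x)/(x-x_-)}$, integration gives
$$\Phi=2N\arctan T-|\alpha|\arctan\Big(T\sqrt{\tfrac{1-x_-}{1-x_+}}\Big)-|\beta|\arctan\Big(T\sqrt{\tfrac{1+x_-}{1+x_+}}\Big), \tag{5}$$
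where terms with zero coefficient are omitted. In particular $\Phi(x_-)=\pi M$.

**Lemma 1.**

(i) $Nr\ge M$, and $\tau(s)\le(1+|s|)/M$ for all real $s$.

(ii) If $c=\cos\varphi$ with $0\le\varphi\le\pi/2$, then $\Phi\ge M(\varphi-\sin\varphi)$.

(iii) Let $L=N^2(1-x_-)$. For bounded $\alpha$ and bounded $z>0$, uniformly in $\beta$,
$$\Phi(1-z^2/L)=G_\alpha(z)+O(M^{-2})\qquad(M\to\infty).$$

*Proof.* (i) We have $r\ge1-g^2\ge1-g=M/N$. Next,
$$M\tau(0)=\frac{1-g^2h^2}{(1+g)(1-h^2)}\le\frac{1+h^2}{1+|h|}\le1 .$$
Concavity and $\tau(\pm1)\ge0$ give $\tau(s)\le(1+|s|)\tau(0)$.

(ii) By (3) and (i), $\Phi\ge M\int_c^1\sqrt{(1-s)/(1+s)}\,ds=M(\varphi-\sin\varphi)$.

(iii) Substitute $x=1-s^2/L$ in the definition of $\Phi$. By (4),
$$\Phi(1-z^2/L)=\int_{|\alpha|}^z\frac{\sqrt{1-\delta}}{1-(1-x)/2}\sqrt{|s^2-\alpha^2|}\,\frac{ds}s,\qquad\delta=\frac{1-x}{1-x_-}.$$
Since $N(1-x_-)\ge2Nr\ge2M$, we have $0\le(1-x)/2\le\delta\le s^2/(4M^2)$. The first factor of the integrand is therefore $1+O(s^2/M^2)$. ∎

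The following function is analytic for $c>-1$:
$$F(c)=\int_0^1\frac{2\,dv}{\sqrt{\rho\,(2-2v^2+v^2\rho)}},\qquad\rho=1+c. \tag{6}$$
It is positive and decreasing. Evaluating the integral gives $F(\cos\varphi)=\varphi/\sin\varphi$ and $F(\cosh\varphi)=\varphi/\sinh\varphi$. Hence
$$(1-c^2)F'=cF-1. \tag{7}$$

**Lemma 2.** The function $\Lambda_k$ is continuous and decreasing on $[0,\infty]$. Moreover $\Lambda_k(\alpha)\le j_{0,k}<k\pi$ for all $\alpha>-1$.

*Proof.* Let $\alpha\ge0$ and $j=j_{\alpha,k}>\alpha$. Watson's formula [W, §15.6], with the standard estimate $\sinh t>t$, gives
$$\frac{dj}{d\alpha}=2j\int_0^\infty K_0(2j\sinh t)e^{-2\alpha t}dt<\int_0^\infty K_0(s)e^{-\alpha s/j}ds=F(\alpha/j).$$
Since $G_\alpha(j)=\sqrt{j^2-\alpha^2}-\alpha\arccos(\alpha/j)$, it follows that
$$\Lambda_k'(\alpha)=\sqrt{1-\alpha^2/j^2}\,\Big(\frac{dj}{d\alpha}-F(\alpha/j)\Big)<0 .$$
Continuity at $\infty$ follows from the classical expansion $j_{\alpha,k}=\alpha+\xi_k(\alpha/2)^{1/3}+O(\alpha^{-1/3})$. That expansion also gives the stated limit of $C(\alpha)$.

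Finally, $\Lambda_k(0)=j_{0,k}$, and for $\alpha<0$ we have $\Lambda_k(\alpha)\le j_{\alpha,k}<j_{0,k}$. ∎

## 4. The positivity lemma

For $x_-<x<1$, define $K=K(c)$ by
$$-4K=\tau^2F'''+3\tau\tau'F''+\big(\tau'^2+\tfrac32\tau\tau''\big)F'+\tfrac14\tau'\tau''F . \tag{8}$$

**Lemma 3.** We have $K>0$. If $c\ge\frac12$, then $K\le\dfrac9{8M^2}$.

*Proof.* Let $f$ be the integrand in (6), and put $w=v^2\rho/(2-2v^2+v^2\rho)\in[0,1]$. Leibniz's rule gives $(-\rho)^j\partial_c^jf=p_jf$, where
$$p_1=\frac{1+w}2,\qquad p_2=\frac{3+2w+3w^2}4,\qquad p_3=\frac{15+9w+9w^2+15w^3}8 .$$
Put
$$A=\tau(-1)\ge0,\qquad B=\tau(c)>0,\qquad D=-\tfrac12\rho^2\tau''>0 .$$
Since $\tau$ is quadratic,
$$\rho\,\tau'(c)=B-A-D,\qquad A+B+\tfrac12D=2\tau\big(\tfrac{c-1}2\big).$$
Substituting in (8) gives $4\rho^3K=\int_0^1Sf\,dv$, where
$$S=B^2p_3-3B(B-A-D)p_2+\big((B-A-D)^2-3BD\big)p_1+\tfrac12D(B-A-D).$$
This is a quadratic form in $A,B,D$ with the following coefficients.

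| Monomial | Coefficient | Upper bound on $[0,1]$ |
|---|---|---|
| $A^2$ | $p_1=(1+w)/2$ | $1$ |
| $B^2$ | $p_3-3p_2+p_1=(1+w-9w^2+15w^3)/8$ | $1$ |
| $D^2$ | $p_1-\frac12=w/2$ | $1/2$ |
| $AB$ | $3p_2-2p_1=(5+2w+9w^2)/4$ | $4$ |
| $AD$ | $2p_1-\frac12=(1+2w)/2$ | $3/2$ |
| $BD$ | $3p_2-5p_1+\frac12=(1-4w+9w^2)/4$ | $3/2$ |

The coefficient of $BD$ is positive because its discriminant is negative. The coefficient of $B^2$ is positive because $1-9w+15w^2\ge-7/20$. The others are clearly nonnegative. Hence $S>0$, and so $K>0$.

The last column gives $S\le2(A+B+D/2)^2$. By Lemma 1(i),
$$K\le\frac{2F(c)}{(1+c)^3}\,\tau\big(\tfrac{c-1}2\big)^2\le\frac{2F(c)}{M^2}\cdot\frac{(1+|c-1|/2)^2}{(1+c)^3}.$$
The right side decreases in $c$. At $c=\frac12$ it equals $\frac{25}{27}\cdot\frac{2\pi}{3\sqrt3}M^{-2}<\frac98M^{-2}$. ∎

## 5. The motion of the zeros

Let
$$f_N(x)={}_2F_1\Big(\tfrac{\alpha+\beta+1}2-N,\ \tfrac{\alpha+\beta+1}2+N;\ \alpha+1;\ \tfrac{1-x}2\Big).$$
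For $N=n+\frac12(\alpha+\beta+1)$ this is a multiple of $P_n^{(\alpha,\beta)}$. Put
$$u=(1-x)^{\alpha/2}(1+x)^{\beta/2}f_N,\qquad t=-\operatorname{artanh}x .$$
Then $\partial_t=-(1-x^2)\partial_x=-Nr\tau\,\partial_c$, and Jacobi's equation becomes
$$u_{tt}+qu=0,\qquad q=R-\tfrac14(1-x^2).$$
A dot denotes differentiation in $N$, taken at fixed $t$ for functions of $t$. Thus $\dot q=2N(1-x^2)=2N^2r^2\tau>0$.

**Location of the zeros.** On $[x_+,1)$ and on $(-1,x_-]$ we have $q<0$, so $uu_t$ is strictly increasing in $t$. Each of these intervals therefore contains at most one zero. If the corresponding exponent is $0$, the interval is empty. If the exponent is positive, then $uu_t\to0$ at the endpoint, so the interval contains no zero. This proves the assertion made in §2.

The same argument applies to $u=x^{\gamma/2}e^{-x/2}L_n^{(\gamma)}$ with $t=\log x$ and $q=x^2Q$. It also applies to $u=e^{-x^2/2}H_n$ with $t=x$ and $q=Q$.

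**Dependence on $N$.** The function $f_N$ is jointly analytic in $(N,x)$, and $f_N(1)=1$. Hence, as $s=1-x\to0$,
$$u=O(s^{\alpha/2}),\qquad u_t-\alpha u,\ \dot u,\ \dot u_t=O(s^{1+\alpha/2}),\qquad q=-\alpha^2+O(s). \tag{9}$$
The zeros of $u$ are simple, so locally they depend smoothly on $N$. Let $t_k$ correspond to $x_k$.

We have $(u_t\dot u-u\dot u_t)_t=\dot qu^2$. By (9) and $\alpha>-1$, the expression in parentheses vanishes at $t=-\infty$. Since $\dot u=-u_t\dot t_k$ at $t_k$,
$$-\dot t_k\,u_t(t_k)^2=\int_{-\infty}^{t_k}\dot q\,u^2\,dt>0 . \tag{10}$$
So $x_k$ increases with $N$. No zero can cross $x=1$, so $x_k$ persists, with the same index, for all larger $N$. Since $\dot R>0$ on $(-1,1)$, the point $x_-$ is nonincreasing. Thus an admissible zero stays admissible.

**Lemma 4.** Let $x_k$ be admissible, with coordinate $c=c_k$. Let $\varphi_k=\arccos c_k$ if $c_k\le1$, and $\varphi_k=\operatorname{arcosh}c_k$ otherwise. Then
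$$\frac d{dN}\Phi(x_k)=\varphi_k\,\frac{\bar K}{1+\bar K},\qquad\text{where}\quad \bar K=\frac{\int_{-\infty}^{t_k}K\dot qu^2\,dt}{\int_{-\infty}^{t_k}\dot qu^2\,dt}>0 . \tag{11}$$

*Proof.* Put $X=F(c)/(Nr)$. Then
$$X_t=-\tau F',\qquad X_{ttt}=-N^2r^2\tau\,\big(\tau(\tau F')'\big)' .$$
By (3) and (7),
$$2RX_t+R_tX=2N^2r^2\tau\,\big(cF-(1-c^2)F'\big)=\dot q. \tag{12}$$
Also $q-R=\frac18N^2r^2\tau\tau''$. Comparing with (8), we obtain
$$\tfrac12X_{ttt}+2(q-R)X_t+(q-R)_tX=-\frac{\dot q}4\Big[\big(\tau(\tau F')'\big)'+\tfrac12\tau\tau''F'+\tfrac14\tau'\tau''F\Big]=K\dot q .$$

Now let $H=X(u_t^2+qu^2)-X_tuu_t+\frac12X_{tt}u^2$. Direct differentiation gives the hypervirial identity
$$H_t=\big(2qX_t+q_tX+\tfrac12X_{ttt}\big)u^2=(1+K)\,\dot q\,u^2 .$$
The function $X$ is analytic at $x=1$, so $X_t$ and $X_{tt}$ are $O(s)$. By (9), $H=O(s^{1+\alpha})\to0$. Integrating up to $t_k$ gives
$$X(t_k)\,u_t(t_k)^2=(1+\bar K)\int_{-\infty}^{t_k}\dot qu^2\,dt .$$
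Lemma 3 gives $\bar K>0$. By (10),
$$\dot t_k=-\frac{X(t_k)}{1+\bar K}. \tag{13}$$

Finally, $\Phi_t=\sqrt{|R|}$. Differentiating the definition of $\Phi$ under the integral sign gives
$$\dot\Phi=\Big|\int_x^{x_+}\frac{N\,dx}{\sqrt{|R|}}\Big|=\sqrt{|1-c^2|}\,F(c)=\sqrt{|R|}\,X .$$
Both partial derivatives are continuous across $x_+$. Therefore $\frac d{dN}\Phi(x_k)=\sqrt{|R|}\,(X+\dot t_k)$, which is (11). ∎

**Proof of Theorem 1 for Jacobi polynomials.** The derivative (11) is positive unless $x_k=x_+$. At such an $N$, (12) and (13) give
$$\frac d{dN}R(x_k)=\frac{\dot q\,\bar K}{1+\bar K}>0 .$$
These values of $N$ are therefore isolated, and $\Phi(x_k)$ is strictly increasing.

By the Mehler–Heine formula [S, Theorem 8.1.2], $2n^2(1-x_{n,k})\to j_{\alpha,k}^2$. Since $L\sim2n^2$ for fixed parameters, Lemma 1(iii) shows that the limit of $\Phi(x_k)$ is $\Lambda_k(\alpha)$. ∎

## 6. Proof of Theorem 2

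**(a)** The upper bound follows from Theorem 1. Under $x\mapsto-x$ the parameters are interchanged, $k$ becomes $n+1-k$, and $\Phi$ becomes $\pi M-\Phi$. This gives the lower bound.

**(b)** Here $M=n+\frac12$, so the first display follows from (a) and Lemma 2. For $\alpha=\beta=0$ and fixed $k$, Theorem 1 gives $\Phi(x_k)\to j_{0,k}$. Hence $\varepsilon_k$ is optimal in the upper bound, and by reflection in the lower bound.

The lower bound for the gaps follows by subtraction. For the upper bound, apply Theorem 1 from each end:
$$\Phi_n(x_{n,k})\ge\Phi_{n-1}(x_{n-1,k}),$$
$$(n+\tfrac12)\pi-\Phi_n(x_{n,k+1})\ge(n-\tfrac12)\pi-\Phi_{n-1}(x_{n-1,k}).$$
Adding these gives $\Phi_n(x_{n,k+1})-\Phi_n(x_{n,k})\le\pi$.

**(c)** Suppose first that $n\ge19k$. Then $x_k$ is admissible, and
$$M>n-\tfrac32\ge\tfrac{35}{38}\,n\ge17.5\,k .$$
We claim that for this and every larger real value of $M$,
$$c_k>\tfrac12,\qquad\varphi_k\le(20k/M)^{1/3}. \tag{14}$$

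By monotonicity and Lemma 2,
$$\Phi(x_k)<k\pi<M\big(\tfrac\pi3-\sin\tfrac\pi3\big).$$
Lemma 1(ii) then gives $c_k>\frac12$. If $c_k\le1$, the same lemma gives
$$\frac{k\pi}M>\varphi_k-\sin\varphi_k\ge\frac{\varphi_k^3}6\Big(1-\frac{\pi^2}{180}\Big),$$
so $\varphi_k^3<20k/M$. If $c_k>1$, then $-1<\alpha<0$. By (3) and Lemma 1(i),
$$\varphi_k\le\sqrt{c_k^2-1}\le\frac{\sqrt{-R(1)}}{Nr}=\frac{|\alpha|}{Nr}\le\frac1M .$$
This proves (14).

The average $\bar K$ involves only values $c\ge c_k$, so Lemma 3 gives $\bar K\le9/(8M^2)$. Integrating (11),
$$\Lambda_k(\alpha)-\Phi(x_k)\le\frac98(20k)^{1/3}\int_M^\infty\mu^{-7/3}d\mu<2.3\,k^{1/3}M^{-4/3}<3\,k^{1/3}n^{-4/3}.$$

It remains to treat $\alpha,\beta\ge0$ with $n<19k$ and $k\le l:=n+1-k$. By Lemma 2, part (b) and (2),
$$\Lambda_k(\alpha)-\Phi(x_k)\le\varepsilon_k+\varepsilon_l\le\frac{1+k/l}{6\pi k}.$$
It suffices to show that $(n/k)^{4/3}(1+k/l)\le18\pi$. If $n\le12k$, the left side is at most $2\cdot12^{4/3}<55$. Otherwise $k/l<1/11$, and it is at most $\frac{12}{11}\cdot19^{4/3}<56$. Both numbers are less than $18\pi$.

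**Laguerre and Hermite polynomials.** For fixed $n$, use the classical limits as $\lambda\to\infty$:
$$P_n^{(\gamma,\lambda)}(1-2x/\lambda)\to L_n^{(\gamma)}(x),\qquad \lambda^{-n/2}P_n^{(\lambda,\lambda)}(x/\sqrt\lambda)\to\frac{H_n(x)}{2^nn!}.$$
Under these substitutions the Jacobi expression $Q\,dx^2$ tends to the corresponding one in §2. The zeros and turning points also converge.

The phases converge by dominated convergence in (3), since $\tau(s)\ge(1-|s|)\tau(0)$ on $[-1,1]$. As $\Lambda_k$ is continuous at $\infty$, all the non-strict inequalities of Theorems 1 and 2 pass to the limit, for either choice of near end. The convergence asserted in Theorem 1 then follows from Theorem 2(c). This completes the proofs of both theorems. ∎

## 7. Proof of Theorem 3

The ratio $d/\omega$ is invariant under affine changes of variable and converges under the limits just used. It therefore suffices to treat Jacobi polynomials.

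Take any sequence $(n,\alpha,\beta)$ with $n\to\infty$. We must show that $d/(C(\alpha)\omega)\to1$. By passing to subsequences, we may assume that $\alpha\to\alpha_0\in[-1,\infty]$. Theorem 2(c) gives
$$\Phi(x_1)=\Lambda_1(\alpha)+o(1). \tag{15}$$

Put $P_1=M+|\alpha|$, $P_2=M+|\beta|$ and $P_3=M+|\alpha|+|\beta|$. Note that $N\le P_3\le2N$. The definitions of $g,h,r$ and (4) give
$$\begin{aligned}
N^2r&=\sqrt{MP_1P_2P_3}, & L&=\tfrac12\big(\sqrt{MP_2}+\sqrt{P_1P_3}\big)^2,\\
1-x_+&=\alpha^2/L, & N^2(1+x_+)&=\tfrac12\big(\sqrt{MP_1}+\sqrt{P_2P_3}\big)^2 .
\end{aligned}\tag{16}$$

For Jacobi's equation, the quadratic $R_*:=(1-x^2)^2\Delta$ is $R$ with $(N,\alpha,\beta)$ replaced by $(N_*,\alpha+1,\beta+1)$, where $N_*^2=N^2+\frac14(2\alpha+2\beta+3)$. Thus
$$R_*-R=-\tfrac12\alpha(1+x)^2-\tfrac12\beta(1-x)^2-\tfrac14(1+3x^2). \tag{17}$$
The point $y$ is the larger root of $R_*$, and $d=y-x_1$.

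We mark the quantities belonging to $R_*$ by a star. From $M_*(M_*+\alpha+\beta+2)=n(n+\alpha+\beta+1)$ we get $n-1<M_*<n$.

**Case 1: $\alpha_0<\infty$.** By (16), each of $L$, $L_*$ and $2N_*^2r_*$ is asymptotic to $2n(n+|\beta|)$. Hence
$$1-y\sim\frac{(\alpha+1)^2}L,\qquad\omega=\Big(\frac{(1-y^2)^2}{8N_*^2r_*}\Big)^{1/3}\sim\frac{(\alpha+1)^{4/3}}L .$$

Write $j=j_{\alpha,1}$. The pair $(\alpha,j)$ converges to a point other than $(0,0)$; if $\alpha_0=-1$, the limit is $(-1,0)$. So for each fixed $\eta>0$, the quantities
$$\big|G_\alpha(je^{\pm\eta})-G_\alpha(j)\big|=\int_0^\eta\sqrt{|j^2e^{\pm2v}-\alpha^2|}\,dv$$
have positive limits. By (15), Lemma 1(iii) and the monotonicity of $\Phi$, eventually
$$je^{-\eta}<\sqrt{L(1-x_1)}<je^{\eta}.$$
Thus $1-x_1\sim j^2/L$.

Letting $n\to\infty$ with $\alpha$ fixed in (1) for the least Laguerre zero gives $j^2\ge(\alpha+1)^2+3(\alpha+1)^{4/3}$. So $(\alpha+1)^2/j^2$ stays bounded away from $1$ for bounded $\alpha$. We may therefore subtract the asymptotic formulas for $1-x_1$ and $1-y$:
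$$d\sim\frac{j^2-(\alpha+1)^2}L\sim C(\alpha)\,\omega .$$

**Case 2: $\alpha\to\infty$.** Put
$$\lambda=\big(2N^2r(1-x_+^2)\big)^{2/3},\qquad\sigma=\frac{\lambda}{2N^2r}=\frac{1-x_+^2}{\sqrt\lambda},\qquad\kappa=\frac{\alpha P_2}N .$$
Since $N\le\alpha+P_2$, eventually $\kappa\ge\frac12$. By (16), with absolute implied constants,
$$1+x_+\asymp\frac{P_2}N,\qquad1-x_+\asymp\frac{\alpha^2}{NP_1},\qquad\lambda\asymp\kappa\Big(\frac{M\alpha}{M+\alpha}\Big)^{1/3},\qquad\frac\sigma r\asymp\Big(\frac\alpha{P_1}\Big)^{4/3}M^{-2/3}.$$
Hence $\kappa=o(\lambda)$, $\lambda\to\infty$, $\sigma=o(r)$ and $\sigma=o(1\pm x_+)$.

Let $x=x_+-s\sigma$ with $s$ bounded. Then $1\pm x\sim1\pm x_+$, and
$$R(x)=N^2s\sigma(2r-s\sigma)=\lambda\,(s+o(1)).$$
It follows that $\Phi(x)\to\frac23s^{3/2}$ for $s\ge0$. By (15) and Lemma 2, $\Phi(x_1)\to\frac23\xi_1^{3/2}$. Therefore
$$x_+-x_1\sim\xi_1\sigma .$$

On the same range of $x$, (17) gives $R_*-R=O(\kappa)=o(\lambda)$. The quadratic polynomials $s\mapsto R_*(x_+-s\sigma)/\lambda$ therefore converge coefficientwise to $s$. So $R_*$ has a root at $x_++o(\sigma)$, with slope asymptotic to $-\lambda/\sigma$. The slope is negative, so this root is $y$. Consequently
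$$|\Delta'(y)|\sim\frac{\lambda}{\sigma(1-x_+^2)^2}=\sigma^{-3}.$$
Thus $\omega\sim4^{-1/3}\sigma$ and $d\sim\xi_1\sigma$. Hence $d/\omega\to2^{2/3}\xi_1=C(\infty)$. ∎
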